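\documentclass{amsart}
\usepackage{amssymb,amsmath,esint,geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{assumptions}{Assumptions}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title[Higher integrability in sets with thick complement]{A short proof of higher integrability\\ in sets with thick complement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem by Braglia and Brasco: in a possibly unbounded open set with uniformly thick complement, the solution of a Dirichlet problem of $p$-Laplace type belongs to $W^{1,p\,(1+\delta)}_0$, with a scale invariant estimate. We compare the energy of the solution with that of its Lipschitz truncations. This gives the gain of integrability, and the same truncations give the zero boundary values. No Caccioppoli inequality, reverse H\"older inequality on cubes or approximating problem is needed.
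\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{10cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{Initial motivation: a theorem by Braglia and Brasco}

Take a simply connected open subset of the plane, which does not contain arbitrarily large disks. Braglia and Brasco showed in \cite{BB} that its Dirichlet eigenfunctions are H\"older continuous up to the boundary, with a universal exponent. They derived this from a global higher integrability theorem for
\begin{equation}\label{problem}
-\mathrm{div\,}\nabla G(\nabla u)=f\quad\text{in }\Omega,\qquad u\in W^{1,p}_0(\Omega).
\end{equation}
The aim of this note is to prove the latter theorem, in full, by a simpler argument.

\subsection{Description of the main result}

Let $N\ge 2$ and $1<p<\infty$. We write $Q_r(y)=y+(-r,r)^N$. For a compact subset $\Sigma$ of an open cube $Q$ and $1\le p_0<\infty$, we set
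\[
\mathrm{cap}_{p_0}(\Sigma;Q)=\inf\left\{\int_Q|\nabla\varphi|^{p_0}\,dx\,:\,\varphi\in C^\infty_0(Q),\ \varphi\ge 1\text{ on }\Sigma\right\}.
\]

\begin{Definition}
Given $c_0>0$, an open set $\Omega\subsetneq\R^N$ belongs to $\mathrm{UT}_{p_0}(c_0)$ if
\[
\mathrm{cap}_{p_0}\big(\overline{Q_r(y)}\setminus\Omega;Q_{2r}(y)\big)\ge c_0\,\mathrm{cap}_{p_0}\big(\overline{Q_r(y)};Q_{2r}(y)\big),\qquad\text{for all } y\notin\Omega,\ r>0.
\]
Its complement is then called {\it uniformly $p_0$-thick}. Note that necessarily $c_0\le 1$.
\end{Definition}

The hypotheses are those of \cite{BB}. A prime denotes the conjugate exponent, and $p^*=Np/(N-p)$ when $p<N$.

\begin{assumptions}\label{ass:1}
For existence and uniqueness, one asks that:
\begin{itemize}
\item[($E_f$)] $f\in L^{\gamma_0}(\Omega)$ with $1\le\gamma_0\le p'$, where $\gamma_0\ge (p^*)'$ if $p<N$ and $\gamma_0>1$ if $p=N$;
\item[($E_\Omega$)] the Poincar\'e inequality $\|\varphi\|_{L^p(\Omega)}\le C_\Omega\,\|\nabla\varphi\|_{L^p(\Omega)}$ holds on $C^\infty_0(\Omega)$;
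\item[($E_G$)] $G\in C^1(\R^N)$ is strictly convex and $g_1\,|z|^p\le G(z)\le g_2\,|z|^p$, with $0<g_1\le g_2$.
\end{itemize}
\end{assumptions}

\begin{assumptions}\label{ass:2}
For regularity, one also asks that:
\begin{itemize}
\item[($R_f$)] $f\in L^\gamma(\Omega)$, with $\gamma_0<\gamma\le\infty$;
\item[($R_\Omega$)] $\Omega\in\mathrm{UT}_{p_0}(c_0)$, with $1\le p_0<p$.
\end{itemize}
\end{assumptions}

\begin{main}
Suppose that Assumptions \ref{ass:1} and \ref{ass:2} hold and let $u$ be the weak solution of \eqref{problem}. There is $c=c(N,p,p_0)>0$ such that, whenever
\[
0<\delta\le\min\left\{\delta_0,\,\frac{\gamma-\gamma_0}{\gamma_0}\right\},\qquad\text{with}\quad \delta_0=c\,\frac{g_1}{g_2}\,c_0^{p/p_0},
\]
we have $u\in W^{1,p\,(1+\delta)}_0(\Omega)$ and
\begin{equation}\label{estimate}
\|\nabla u\|^p_{L^{p\,(1+\delta)}(\Omega)}\le C_1\left[\int_\Omega|\nabla u|^p\,dx\right]^{1-\Theta}\Big[\|f\|_{L^{\gamma_0}(\Omega)}^{p'-\mu}\,\|f\|_{L^\gamma(\Omega)}^{\mu}\Big]^\Theta.
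\end{equation}
Here $C_1=C_1(N,p,\gamma_0,g_1)$ and
\begin{equation}\label{exponents}
\mu=\frac{\delta}{1+\delta}\,\frac{\gamma\,\gamma_0}{\gamma-\gamma_0},\qquad
\frac1\Theta=1+\frac{1+\delta}{\delta}\,p'\,\kappa,\qquad
\kappa=\frac{1}{\gamma_0'}-\frac{N-p}{N\,p}.
\end{equation}
For $\gamma=\infty$, the quotient $\gamma\,\gamma_0/(\gamma-\gamma_0)$ stands for $\gamma_0$.
\end{main}

This is the Main Theorem of \cite{BB}, with some extra information on $\delta$ and $C_1$.

\subsection{Comments on the assumptions}
\begin{itemize}
\item {\it Existence and uniqueness:} the proof uses neither ($E_\Omega$) nor the strictness of the convexity of $G$. It applies to any weak solution in $W^{1,p}_0(\Omega)$.
\item {\it The lower bound on $\gamma_0$:} it gives $\kappa\ge 0$. We have $\kappa>0$, and thus $0<\Theta<1$, unless $p<N$ and $\gamma_0=(p^*)'$. In that case the formula gives $\Theta=1$, and the proof is unchanged.
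\item {\it The upper bound on $\gamma_0$:} the gain of integrability persists for $\gamma_0>p'$, a case left aside in \cite[Section 1.3]{BB} for sets of infinite volume. See Appendix \ref{app}.
\end{itemize}

\subsection{Comments on the proof}

The proof in \cite{BB} follows Granlund \cite{Gr} and Kilpel\"ainen and Koskela \cite{KK}. Two Caccioppoli inequalities are combined with the Sobolev-Poincar\'e inequality and with its capacitary version by Maz'ya. This gives reverse H\"older inequalities on three kinds of cubes. One then applies the local Gehring Lemma, sums over a tiling and rescales twice. To retain the boundary condition, the estimates are proved uniformly for the minimizers of a sequence of double-phase functionals, which are shown to converge to $u$. For bounded sets, the boundary condition can also be recovered from a theorem of Hedberg and Kilpel\"ainen \cite{HK}, based on fine properties of Sobolev functions.

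Our proof takes place directly on $\R^N$ and uses a single family of competitors:
\begin{itemize}
\item for every $t>0$, we modify $u$ on a set $E_t$ of finite measure, so as to get a function $u_t$ with $|\nabla u_t|\le L\,t$ which still vanishes outside $\Omega$. Thickness enters only here, through one test function in the definition of capacity;
\item comparing the energies of $u$ and $u_t$ bounds the integral of $|\nabla u|^p$ over $\{|\nabla u|>t\}$. An integration in $t$ gives \eqref{estimate};
\item the functions $u_t$ then converge to $u$ in $W^{1,p\,(1+\delta)}_0(\Omega)$, as $t\to\infty$.
\end{itemize}
Besides basic Sobolev calculus, we quote only three textbook facts, stated in Section \ref{sec:2}. None of them involves capacities or equations.

\begin{Remark}[Earlier work]
The ingredients are known. Lipschitz truncation goes back to Liu \cite{Liu} and to Acerbi and Fusco \cite{AF}, with the measure estimate of Zhang \cite{Zha}. Lewis \cite{Le} applied it to higher integrability. The argument closest to ours is that of Schiffer \cite{Sc}, who obtains higher integrability by comparing a minimizer with its truncation. He works on the torus, or on extension domains without boundary conditions, and remarks that the Dirichlet problem requires a truncation preserving the boundary values.

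For bounded sets with thick complement, such a truncation is used by Adimurthi and Phuc \cite[Section 3]{AP}, following Zhong \cite{Zho}, to study very weak solutions; see also the monograph \cite{KLV}. It rests on the pointwise Hardy inequality of Haj\l asz \cite{Ha} and Kinnunen and Martio \cite{KM}. We reprove this inequality directly, with a variant of Maz'ya's test function \cite[Section 14.1]{Maz}. We estimate the term containing $f$ as in Stampacchia's method \cite{St}, and the integration in $t$ is the elementary last step of Gehring's argument \cite{Ge}.

The contribution of this note is to show that these ideas yield the whole statement of \cite{BB} without any localization, including unbounded sets, the boundary condition and the precise form of \eqref{estimate}.
\end{Remark}

\subsection{Plan of the paper}
Section \ref{sec:2} lists the tools. The truncation is constructed in Section \ref{sec:3} and the Main Theorem is proved in Section \ref{sec:4}. Appendix \ref{app}, which is not needed for the Main Theorem, treats $\gamma_0>p'$.

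\section{Preliminaries}\label{sec:2}

\subsection{Notation}
The space $W^{1,p}_0(\Omega)$ is the closure of $C^\infty_0(\Omega)$ in $W^{1,p}(\Omega)$. Functions on $\Omega$ are extended by zero. Integrals without a domain are over $\R^N$, and $\|\cdot\|_s$ is the norm of $L^s(\R^N)$. We write $B_r(x)$ for an open ball and $\fint$ for an average.

A function $u\in W^{1,p}_0(\Omega)$ is a weak solution of \eqref{problem} if
\begin{equation}\label{weak}
\int\langle\nabla G(\nabla u),\nabla\varphi\rangle\,dx=\int f\,\varphi\,dx
\end{equation}
for every $\varphi\in C^\infty_0(\Omega)$. By density, \eqref{weak} then holds for every $\varphi\in W^{1,p}_0(\Omega)$. Indeed, this space embeds in $L^{\gamma_0'}(\Omega)$, while the convexity and growth of $G$ give $|\nabla G(z)|\le 2^p\,g_2\,|z|^{p-1}$.

\subsection{Basics}
We use the following classical facts.
\begin{itemize}
\item {\it The weak maximal inequality} \cite[Theorem 7.4]{Ru}. If $g\in L^1(\R^N)$ and $Mg(x)=\sup_{r>0}\fint_{B_r(x)}|g|\,dz$, then
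\begin{equation}\label{maximal}
|\{Mg>a\}|\le \frac{3^N}{a}\,\|g\|_1,\qquad\text{for every } a>0.
\end{equation}
\item {\it McShane's extension} \cite{Mc}. An $\ell$-Lipschitz function $v$ on a non-empty set $S\subseteq\R^N$ has the $\ell$-Lipschitz extension $x\mapsto\inf_{y\in S}\,(v(y)+\ell\,|x-y|)$ to $\R^N$.
\item {\it The Gagliardo-Nirenberg inequality} \cite{Ni}. Let $1<s<\infty$ and $s\le m\le\infty$, with $m\le s^*$ if $s<N$ and $m<\infty$ if $s=N$. For $w\in W^{1,s}(\R^N)\cap L^1(\R^N)$,
\begin{equation}\label{GN}
\|w\|_m\le C(N,s,m)\,\|\nabla w\|_s^{\vartheta}\,\|w\|_1^{1-\vartheta},\qquad \vartheta=\frac{1-1/m}{1-1/s+1/N}\in(0,1].
\end{equation}
\end{itemize}

\begin{Lemma}\label{lm:sobolev}
Let $s,m$ be as in \eqref{GN}. If $w\in W^{1,s}(\R^N)$ vanishes outside a set $E$ of finite measure, then
\[
\|w\|_m\le C(N,s,m)\,|E|^{\frac1m-\frac1s+\frac1N}\,\|\nabla w\|_s.
\]
\end{Lemma}
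\begin{proof}
We may suppose $w\ne0$. Since $w\in L^1(\R^N)$, the norm $\|w\|_m$ is finite by \eqref{GN}. Insert $\|w\|_1\le|E|^{1-1/m}\,\|w\|_m$ in \eqref{GN}, divide by $\|w\|_m^{1-\vartheta}$ and raise to the power $1/\vartheta$.
\end{proof}

\section{A Lipschitz competitor}\label{sec:3}

\begin{Proposition}\label{prop:truncation}
Let $\Omega$ satisfy {\rm($R_\Omega$)} and let $u\in W^{1,p}_0(\Omega)$. For $t>0$, set $D_t=\{|\nabla u|>t\}$. There are measurable sets $E_t\supseteq D_t$, non-increasing in $t$, and functions $u_t$ such that:
\begin{enumerate}
\item[(i)] $\displaystyle t^s\,|E_t|\le 4^N\int_{D_t}|\nabla u|^s\,dx$, for every $s\ge p_0$;
\item[(ii)] $u_t=u$ and $\nabla u_t=\nabla u$ almost everywhere outside $E_t$;
\item[(iii)] $|\nabla u_t|\le L\,t$ almost everywhere, where $L=C(N,p_0)\,c_0^{-1/p_0}\ge 1$;
\item[(iv)] $u_t\in W^{1,q}_0(\Omega)$, for every $p\le q<\infty$.
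\end{enumerate}
\end{Proposition}

\begin{proof}
In this proof, $C$ depends only on $N$ and $p_0$. We fix finite-valued Borel representatives of $u$ and $\nabla u$, vanishing outside $\Omega$.

\medskip\noindent
{\it Step 1: the set $E_t$.} For each $z\in\R^N$, the identity
\begin{equation}\label{FTC}
u(x+z)-u(x)=\int_0^1\langle\nabla u(x+\tau z),z\rangle\,d\tau
\end{equation}
holds for almost every $x$. Indeed, it is true for smooth functions, and both sides define continuous maps from $W^{1,p}(\R^N)$ to $L^p(\R^N)$. By Fubini's Theorem, there is a null set $Z$ such that, for each $x\notin Z$, it holds for almost every $z$. We define
\[
E_t=Z\cup D_t\cup\big\{M\big(|\nabla u|^{p_0}\,1_{D_t}\big)>t^{p_0}\big\}.
\]
Note that $|\nabla u|^{p_0}\,1_{D_t}\le t^{p_0-p}\,|\nabla u|^p$ is integrable. Chebyshev's inequality and \eqref{maximal} give (i) for $s=p_0$. The case $s>p_0$ follows, since $|\nabla u|>t$ on $D_t$. In particular, $|E_t|<\infty$.

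Let $x\notin E_t$. The average of $|\nabla u|^{p_0}$ over any ball centered at $x$ is at most $2\,t^{p_0}$. Moreover, \eqref{FTC} and Jensen's inequality give
\[
\fint_{B_r(x)}\frac{|u-u(x)|^{p_0}}{r^{p_0}}\,dz\le\int_0^1\fint_{B_{\tau r}(x)}|\nabla u|^{p_0}\,dz\,d\tau.
\]
Therefore
\begin{equation}\label{good}
\fint_{B_r(x)}\left[|\nabla u|^{p_0}+\frac{|u-u(x)|^{p_0}}{r^{p_0}}\right]dz\le 4\,t^{p_0},\qquad\text{for every } x\notin E_t,\ r>0.
\end{equation}

\medskip\noindent
{\it Step 2: the function $u$ is Lipschitz on $S=(\Omega\setminus E_t)\cup(\R^N\setminus\Omega)$.} Take distinct points $x,y\in S$ and set $r=|x-y|$. Since $u=0$ outside $\Omega$, we may suppose that $x\in\Omega\setminus E_t$.

If $y\in\Omega\setminus E_t$ as well, then \eqref{good} and the inclusion $B_r(y)\subseteq B_{2r}(x)$ give
\[
|u(x)-u(y)|\le 2^N\fint_{B_{2r}(x)}|u-u(x)|\,dz+\fint_{B_r(y)}|u-u(y)|\,dz\le C\,t\,r.
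\]

If $y\notin\Omega$, take $\eta\in C^\infty_0(Q_{2r}(y))$ with $0\le\eta\le1$, $\eta=1$ on $\overline{Q_r(y)}$ and $|\nabla\eta|\le C/r$. For every $\varphi\in C^\infty_0(\Omega)$, the smooth function $\eta\,(u(x)-\varphi)$ equals the constant $u(x)$ on $\overline{Q_r(y)}\setminus\Omega$. By the definition of capacity,
\[
|u(x)|^{p_0}\,\mathrm{cap}_{p_0}\big(\overline{Q_r(y)}\setminus\Omega;Q_{2r}(y)\big)\le C\int_{Q_{2r}(y)}\left[|\nabla\varphi|^{p_0}+\frac{|\varphi-u(x)|^{p_0}}{r^{p_0}}\right]dz.
\]
We let $\varphi\to u$ in $W^{1,p}(\R^N)$, keeping the number $u(x)$ fixed. Since $Q_{2r}(y)\subseteq B_{3\sqrt N r}(x)$, by \eqref{good} the limit of the right-hand side is at most $C\,t^{p_0}\,r^N$. By ($R_\Omega$) and scaling, the capacity on the left is at least $c_0\,r^{N-p_0}\,\mathrm{cap}_{p_0}(\overline{Q_1(0)};Q_2(0))$. The last factor is positive, by Poincar\'e's inequality in $Q_2(0)$. Thus
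\[
|u(x)-u(y)|=|u(x)|\le C\,c_0^{-1/p_0}\,t\,r.
\]

As $c_0\le1$, in both cases $|u(x)-u(y)|\le L\,t\,|x-y|$, with $L$ as in (iii). We let $u_t$ be McShane's extension of $u|_S$. Then (iii) holds. So does (ii), because the gradient of a Sobolev function vanishes almost everywhere on its zero set.

\medskip\noindent
{\it Step 3: proof of {\rm(iv)}.} Let $\sigma>0$. The set $\{|u_t|>\sigma/2\}\subseteq\{|u|>\sigma/2\}\cup E_t$ has finite measure, and it contains the ball of radius $\sigma/(2Lt)$ around each point of $\{|u_t|\ge\sigma\}$. Hence the latter set is bounded. Since $u_t=0$ outside $\Omega$, it is a compact subset of $\Omega$. In particular, $u_t$ is bounded.

Now $u_t$ and $\nabla u_t$ are bounded, and agree with $L^p$ functions outside a set of finite measure. Thus $u_t\in W^{1,q}(\R^N)$ for every $q\ge p$. The functions $(|u_t|-\sigma)_+\,\mathrm{sign}(u_t)$ have compact support in $\Omega$, so they belong to $W^{1,q}_0(\Omega)$. By dominated convergence, they tend to $u_t$ in $W^{1,q}(\R^N)$ as $\sigma\to0$.
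\end{proof}

\section{Proof of the Main Theorem}\label{sec:4}

We set
\[
q=p\,(1+\delta),\qquad A=\int|\nabla u|^p\,dx,\qquad B=\|f\|_{\gamma_0}^{p'-\mu}\,\|f\|_\gamma^{\mu}.
\]
We may suppose that $u\neq0$, so that $A>0$. Then $B>0$ as well, since convexity and \eqref{weak} give $g_1\,A\le\int f\,u\,dx$. Let $D_t$, $E_t$, $u_t$ and $L$ be given by Proposition \ref{prop:truncation}, to which the labels (i)--(iv) refer.

\subsection{Part 1: the gradient estimate}
Here $C$ depends only on $N,p,\gamma_0$ and $g_1$.

\medskip\noindent
{\it Step 1: comparison of energies.} By (iv), we can use $\varphi=u-u_t$ in \eqref{weak}. Since $G$ is convex,
\[
\int\big[G(\nabla u)-G(\nabla u_t)\big]\,dx\le\int\langle\nabla G(\nabla u),\nabla u-\nabla u_t\rangle\,dx=\int f\,(u-u_t)\,dx.
\]
By (ii), the integrands vanish outside $E_t$. Thus (iii) and the bounds on $G$ give
\[
g_1\int_{E_t}|\nabla u|^p\,dx\le g_2\,(L\,t)^p\,|E_t|+\int_{E_t}f\,(u-u_t)\,dx.
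\]
For the last term we use H\"older's inequality, Lemma \ref{lm:sobolev} with $s=p$ and $m=\gamma_0'$, and Young's inequality:
\[
\begin{split}
\int_{E_t}f\,(u-u_t)\,dx&\le C\,\|f\|_{L^{\gamma_0}(E_t)}\,|E_t|^\kappa\,\Big(\|\nabla u\|_{L^p(E_t)}+L\,t\,|E_t|^{\frac1p}\Big)\\
&\le\frac{g_1}{2}\int_{E_t}|\nabla u|^p\,dx+\frac{g_1}{2}\,(L\,t)^p\,|E_t|+C\,|E_t|^{\kappa p'}\,\|f\|^{p'}_{L^{\gamma_0}(E_t)}.
\end{split}
\]
After absorbing the gradient term, we get
\begin{equation}\label{comparison}
\int_{E_t}|\nabla u|^p\,dx\le 3\,\frac{g_2}{g_1}\,(L\,t)^p\,|E_t|+C\,|E_t|^{\kappa p'}\,\|f\|^{p'}_{L^{\gamma_0}(E_t)}.
\end{equation}

\medskip\noindent
{\it Step 2: an inequality on level sets.} Fix $V>0$, to be chosen in Step 4, and set $t_0=(A/V)^{1/p}$. For $t\ge t_0$, property (i) with $s=p$ gives $|E_t|\le 4^N\,V$. Since $\kappa\ge0$ and $\gamma_0\le p'$, the last term of \eqref{comparison} is then at most $\int_{E_t}h^p\,dx$, where $h\ge0$ is defined by
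\begin{equation}\label{h}
h^p=C_2\,V^{\kappa p'}\,\|f\|_{\gamma_0}^{p'-\gamma_0}\,|f|^{\gamma_0},\qquad C_2=C_2(N,p,\gamma_0,g_1).
\end{equation}
Moreover, $\int_{E_t}h^p\,dx\le t^p\,|E_t|+\int_{\{h>t\}}h^p\,dx$. We use this in \eqref{comparison}, together with $D_t\subseteq E_t$ and (i) with $s=p_0$. Setting $K=4^{N+1}\,L^p\,g_2/g_1$, we obtain
\begin{equation}\label{level}
\int_{D_t}|\nabla u|^p\,dx\le K\,t^{p-p_0}\int_{D_t}|\nabla u|^{p_0}\,dx+\int_{\{h>t\}}h^p\,dx,\qquad\text{for every } t\ge t_0.
\end{equation}

\medskip\noindent
{\it Step 3: gain of integrability.} We choose
\[
\delta_0=\frac{p-p_0}{2\,p\,K},
\]
which has the form claimed in the statement. Let $T>t_0$ and $U_T=\min\{|\nabla u|,T\}$. We integrate the left-hand side of \eqref{level} over $(0,T)$, with respect to $p\,\delta\,t^{p\delta-1}\,dt$. We bound it by $A$ for $t<t_0$, and by \eqref{level} for $t\ge t_0$. Fubini's Theorem gives
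\[
\int|\nabla u|^p\,U_T^{p\delta}\,dx\le A\,t_0^{p\delta}+\frac{K\,p\,\delta}{p-p_0+p\,\delta}\int|\nabla u|^{p_0}\,U_T^{p-p_0+p\delta}\,dx+\int_{\{h>t_0\}}h^q\,dx.
\]
The left-hand side is finite, being at most $A\,T^{p\delta}$. Since $U_T\le|\nabla u|$ and $\delta\le\delta_0$, the middle term on the right is at most one half of it. We absorb this term and let $T\to\infty$, to get
\begin{equation}\label{gain}
\int|\nabla u|^q\,dx\le 2\,A^{1+\delta}\,V^{-\delta}+2\int_{\{h>t_0\}}h^q\,dx.
\end{equation}

\medskip\noindent
{\it Step 4: choice of $V$.} Since $\gamma_0<\gamma_0\,(1+\delta)\le\gamma$, H\"older's inequality gives
\[
\|f\|_{\gamma_0(1+\delta)}^{\gamma_0}\le\|f\|_{\gamma_0}^{\gamma_0-\mu}\,\|f\|_\gamma^\mu.
\]
Hence $\|h\|_q^p\le C_2\,B\,V^{\kappa p'}$, by \eqref{h}. Raising \eqref{gain} to the power $1/(1+\delta)$, we find
\[
\|\nabla u\|_q^p\le 2\,A\,V^{-\frac{\delta}{1+\delta}}+2\,C_2\,B\,V^{\kappa p'}.
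\]
We take $V$ such that $V^{\delta/(1+\delta)}=(A/B)^\Theta$. By \eqref{exponents}, both $A\,V^{-\delta/(1+\delta)}$ and $B\,V^{\kappa p'}$ equal $A^{1-\Theta}\,B^\Theta$. This proves \eqref{estimate}, with $C_1=2+2\,C_2$.

\subsection{Part 2: the boundary condition}
We now know that $|\nabla u|\in L^q(\R^N)$. By (ii), (iii) and (i) with $s=q$,
\[
\|\nabla u-\nabla u_t\|_q\le\|\nabla u\|_{L^q(E_t)}+L\,t\,|E_t|^{\frac1q}\le\big(1+4^{N}L\big)\,\|\nabla u\|_{L^q(E_t)}.
\]
This tends to $0$ as $t\to\infty$, because $|E_t|\to0$. For integers $j,k\ge1$, the function $u_j-u_k$ vanishes outside $E_1$. Thus Lemma \ref{lm:sobolev} with $s=m=q$ gives
\[
\|u_j-u_k\|_q\le C(N,q)\,|E_1|^{\frac1N}\,\|\nabla u_j-\nabla u_k\|_q.
\]
In view of (iv), $\{u_k\}_{k\ge1}$ is a Cauchy sequence in $W^{1,q}_0(\Omega)$. Its limit is $u$, since $u_k=u$ outside $E_k$. Therefore $u\in W^{1,q}_0(\Omega)$, and the Main Theorem is proved.\qed

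\appendix

\section{A note on the case \texorpdfstring{$\gamma_0>p'$}{gamma0 > p'}}\label{app}

The competitor $u_t$ differs from $u$ only on a set of finite measure. For this reason, slow decay of $f$ at infinity does not prevent the gain of integrability. We make no claim about existence in this range.

\begin{Proposition}
Assume {\rm($E_G$)} and {\rm($R_\Omega$)}, and let $f\in L^{\gamma_0}(\Omega)$ with $p'<\gamma_0\le\infty$. If $u\in W^{1,p}_0(\Omega)$ satisfies \eqref{weak} for every $\varphi\in C^\infty_0(\Omega)$, then
\[
u\in W^{1,p\,(1+\delta)}_0(\Omega),\qquad\text{for every }\ 0<\delta\le\min\left\{\delta_0,\,\frac{\gamma_0-p'}{p'}\right\}.
\]
\end{Proposition}
\begin{proof}
Suppose $u\ne0$. The function $w=u-u_t\in W^{1,p}_0(\Omega)$ belongs to $L^{\gamma_0'}(\Omega)$, as $\gamma_0'<p$ and $|E_t|<\infty$. Let $\zeta\in C^\infty_0(\R^N)$ with $\zeta(0)=1$. Since $f\in L^{p'}_{\rm loc}(\R^N)$, by density \eqref{weak} holds for $\varphi=\zeta(\cdot/R)\,w$. Letting $R\to\infty$, we see that it holds for $\varphi=w$.

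We can then repeat Steps 1--3 of Section \ref{sec:4}, with $p'$ in place of $\gamma_0$. They only require $f\in L^{p'}(E_t)$, because \eqref{h} becomes $h^p=C_2\,V^{p'/N}\,|f|^{p'}$. Thus \eqref{gain} holds. If $\gamma_0<\infty$, its last integral is finite, since $h\in L^{\gamma_0(p-1)}(\R^N)$ and $q\le\gamma_0\,(p-1)$. If $\gamma_0=\infty$, it vanishes for $V$ small enough. Hence $|\nabla u|\in L^q(\R^N)$, and Part 2 applies unchanged.
\end{proof}

\end{document}
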